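\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\proof}{{\sc Proof.}\quad}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Y}{\mathcal Y}
\newcommand{\hx}{\hat\xi}
\newcommand{\tm}{T_{max}}

\begin{document}
\title{Finite-time blowup of all low-energy radial solutions and absence of infinite-time collapse in a parabolic-parabolic Keller-Segel system with sublinear sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the fully parabolic Keller-Segel system in a ball of $\R^n$, $n\ge2$, with diffusivity $(1+u)^{-p}$ and sensitivity $u(1+u)^{q-1}$, where $p+q>\frac2n$. Cie\'slak and Stinner asked which exponents separate finite-time from infinite-time blowup when $q<1$. For $q\le0$ all solutions are known to be global. For $0<q<1$ and $(n-2)p-(n-4)q<2$ we prove that every radial solution whose energy lies below a level depending only on its mass blows up in finite time. The last condition on the exponents is void for $n=2$ and reads $p+q<2$ for $n=3$. In the same range no global radial solution concentrates mass at the origin. If in addition $p+q<\frac4{n+2}$, then all global radial solutions are bounded. The proof replaces the usual inequality between energy and dissipation by one which holds along each solution at most times.
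\end{abstract}

\section{Introduction}\label{s1}
We study positive radially symmetric solutions of
\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_t=\nabla\cdot(\phi(u)\nabla u)-\nabla\cdot(\psi(u)\nabla v), & x\in\Omega,\ t>0,\\[1mm]
v_t=\Delta v-v+u, & x\in\Omega,\ t>0,\\[1mm]
\frac{\partial u}{\partial\nu}=\frac{\partial v}{\partial\nu}=0, & x\in\partial\Omega,\ t>0,\\[1mm]
u(x,0)=u_0(x),\quad v(x,0)=v_0(x), & x\in\Omega,
\end{array}\right.
\end{equation}
where $\Omega=B_R\subset\R^n$ and $n\ge2$. Throughout, $u_0\in C^0(\bar\Omega)$ and $v_0\in W^{1,\infty}(\Omega)$ are radial and positive in $\bar\Omega$, and
\[
\phi(u)=(1+u)^{-p},\qquad \psi(u)=u(1+u)^{q-1},\qquad \alpha:=p+q.
\]

The system describes cells attracted by a signal which they secrete \cite{KS}. A sublinear sensitivity, $q<1$, expresses that crowded cells respond less to the signal \cite{PH}. Whether solutions can be unbounded is decided by $\alpha$. For $\alpha<\frac2n$ they are all bounded \cite{TW}. For $\alpha>\frac2n$, radial solutions of sufficiently negative energy are unbounded, and such solutions exist for every mass \cite{W10}.

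The latter result does not tell whether the blowup time is finite. Winkler \cite{W13} proved that it is finite in the semilinear case with $n\ge3$. Cie\'slak and Stinner extended this to $q\ge1$ \cite{CS12,CS14} and to $p\le0$ \cite{CS15}. They also found global unbounded solutions for decaying $\psi$, and they asked in \cite{CS12} for the critical exponents between the two types of blowup when $q<1$. One half of the answer is due to Winkler \cite{W19}: if $q\le0$, then all solutions are global. For $0<q<1$ and $p>0$, Cao and Fuest \cite{CF} constructed solutions blowing up in finite time when
\begin{equation}\label{CFc}
n(n-1)\min\{p,1-q\}<2\big(n(1-\alpha)+1\big)_+ .
\end{equation}
This means $2p+q<2$ if $n=2$, and it means $2p+q<\frac43$ or $p<\frac13$ if $n=3$. For parabolic-elliptic simplifications, suitably concentrated data lead to finite-time blowup when $q>0$ \cite{WD}. For $q<0$ the whole mass can instead collapse to the origin in infinite time \cite{W24}; see also \cite{L}.

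Our aim is to determine the type of blowup for \emph{all} radial solutions of low energy, whatever their shape. To state the results, let
\[
G(u):=\int_1^u\int_1^\sigma\frac{\phi(\tau)}{\psi(\tau)}\,d\tau\,d\sigma,\qquad
H(u):=\int_0^u(1+\sigma)^{1-\alpha}\,d\sigma .
\]
The Liapunov functional of \eqref{0} and its dissipation rate are
\[
\F(u,v):=\frac12\io|\nabla v|^2+\frac12\io v^2-\io uv+\io G(u),\qquad
\D:=\io v_t^2+\io\psi(u)\big|\nabla(G'(u)-v)\big|^2 .
\]
We assume that
\begin{equation}\label{hyp}
0<q<1,\qquad p+q>\frac2n,\qquad (n-2)p-(n-4)q<2 .
\end{equation}
The third inequality is automatic for $n=2$ and is equivalent to $p+q<2$ for $n=3$. Given the first two, it also holds whenever $p\le0$ or \eqref{CFc} is satisfied.

\begin{theo}\label{t1}
Assume \eqref{hyp}. For each $m>0$ there is $K(m)>0$ such that, whenever
\[
\io u_0=m\qquad\mbox{and}\qquad \F(u_0,v_0)\le-K(m),
\]
the solution of \eqref{0} blows up at a finite time $\tm\le3+\ln\big(1+\io v_0\big)$.
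\end{theo}

In particular, \cite[Corollary 1.4]{CS12} extends to the range \eqref{hyp}, and the energy threshold can be taken independent of the size of $v_0$. Our second theorem concerns arbitrary global radial solutions.

\begin{theo}\label{t2}
Assume \eqref{hyp}, and let $(u,v)$ be a global solution of \eqref{0}.
\begin{enumerate}
\item[(i)] There are $C,\delta>0$ such that $\limsup_{t\to\infty}\int_{B_r}u(\cdot,t)\le Cr^\delta$ for all $r\in(0,R)$.
\item[(ii)] If $p+q<\frac4{n+2}$, then $u$ is bounded in $\Omega\times(0,\infty)$.
\end{enumerate}
\end{theo}

Together with the results of \cite{W10,W19} quoted above, these theorems identify $q=0$ as the critical exponent in the following two senses.

\begin{cor}\label{c1}
Let $q<1$. Suppose that $n=2$ and $p+q>1$, or that $n=3$ and $\frac23<p+q<2$. Then for each $m>0$, all radial solutions of mass $m$ and sufficiently negative energy blow up in finite time if $q>0$, and all of them blow up in infinite time if $q\le0$.
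\end{cor}

\begin{cor}\label{c2}
Let $q<1$, $3\le n\le6$ and $\frac2n<p+q<\frac4{n+2}$. Then unbounded radial solutions exist. All of them blow up in finite time if $q>0$, and all of them are global if $q\le0$.
\end{cor}

\begin{rem}\rm
The third inequality in \eqref{hyp} can be written as
\begin{equation}\label{hyp3}
(n-3)(p-q)<2-\alpha .
\end{equation}
It has the following formal explanation for $n\ge4$ and $\alpha<2$. If the mass lies near a sphere of small radius $\rho$, then $v$ is of order $\rho^{2-n}$ inside. The term $-v$ then creates an outward gradient of order $\rho^{3-n}$. The innermost cells are compressed to a density $U$ with $U^{2-\alpha}\approx\rho^{2(3-n)}$, and they advance with speed $U^{q-1}\rho^{3-n}=\rho^{(n-3)(p-q)/(2-\alpha)}$. This takes them to the origin in finite time exactly when \eqref{hyp3} holds. We prove nothing here about exponents violating \eqref{hyp3}. For $p+q\ge\frac4{n+2}$ we also do not exclude global unbounded solutions with bounded energy.
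\end{rem}

The proofs in \cite{W13,CS12,CS14,CS15,CF} rest on an inequality $-\F\le C(\D^\theta+1)$ with $\theta<1$, which is valid at each time and comes from an identity of Pohozaev type. We use this identity as well, and we share with \cite{CF} the idea of controlling its error term by upper bounds for $u$. The difficulty for $q<1$ is that dense layers are almost immobile, so that they can carry much energy and dissipate little.

We overcome this by two estimates which use the evolution. The first says that the integral of $|v+v_t|$ over $B_L$ is at most of order $L^{2-\eps}$ on average in time (Lemma~\ref{lY}). The second says that only a small part of the mass can stay in dense layers (Lemma~\ref{ldense}). They are proved in Section~\ref{s3}. In Section~\ref{s4} we deduce an inequality between $\F$ and $\D$ outside a small set of times. The theorems follow in Sections~\ref{s5} and~\ref{s6}.

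\section{Preliminaries}\label{s2}
From now on \eqref{hyp} is assumed. We first recall the local theory; see \cite[Lemma 2.1]{CS12} and \cite{CS14,W10}.

\begin{lem}\label{lloc}
Problem \eqref{0} has a positive radial classical solution on a maximal interval $(0,\tm)$, which is smooth in $\bar\Omega\times(0,\tm)$. If $\tm<\infty$, then $u$ becomes unbounded as $t\nearrow\tm$. With $m=\io u_0$ we have
\[
\io u=m,\qquad \io v\le m+e^{-t}\io v_0,\qquad \frac d{dt}\F(u,v)=-\D .
\]
\end{lem}

We call a positive radial solution \emph{normalized} if it is smooth in $\bar\Omega\times[0,3]$ and satisfies $\io u=m$ and $\io v\le m+1$ there. Until the end of Section~\ref{s4}, $(u,v)$ is a normalized solution. The positive constants $c$, $C$ and $L_0\le\min\{1,R/16\}$ depend only on $n,R,p,q,m$ and on auxiliary exponents. The letter $\delta$ stands for a positive exponent depending only on $n,p,q$. Both $\delta$ and $L_0$ may decrease from line to line.

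Put $r=|x|$, $s=r^n/n$, $a=r^{2n-2}$, $z=1+u$ and $\Phi(u)=\int_0^u\phi$. Besides the mass function $w$, used since \cite{JL}, we introduce $y$ and $Y$ by
\[
w=\int_0^r u\,\varrho^{n-1}d\varrho,\qquad y=-r^{n-1}v_r,\qquad Y=\int_0^r(v+v_t)\varrho^{n-1}d\varrho .
\]
Thus $w_s=u$, and $y=w-Y$ by the second equation in \eqref{0}. An expression like $w(L)$ means the value at $r=L$. Integrating the first equation in \eqref{0}, and using $y_t=-a(Y_s-v)_s=-aY_{ss}-y$, we obtain
\begin{equation}\label{wY}
w_t=a\,\Phi(u)_s+\psi(u)\,y,\qquad Y_t=aY_{ss}+y+w_t .
\end{equation}
For a radial function $g$ we write $[g]_{l,L}:=\big(L^{-1}\int_{L/2}^L|g|^l\,dr\big)^{1/l}$.

\begin{lem}\label{ly}
For each $l\in[1,\infty)$ we have $[y]_{l,L}+[Y]_{l,L}\le C$ for all $L\in(0,R]$ and $t\in[1,3]$.
\end{lem}
\proof For $\tau\le3$, the gradient of the Neumann heat kernel of $\Omega$ is bounded by $C\tau^{-(n+1)/2}e^{-c|x-x'|^2/\tau}$; see \cite{M}. The mean of $e^{-c|x-x'|^2/\tau}$ over the sphere $|x'|=\varrho$ equals its mean over the sphere $|x|=r$. It is therefore at most $C\min\{1,(\sqrt\tau/r)^{n-1}\}e^{-c(r-\varrho)^2/(2\tau)}$. For $t\ge1$, Duhamel's formula gives
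\[
|y(r,t)|\le C+C\int_0^t\frac1\tau\min\Big\{1,\Big(\frac r{\sqrt\tau}\Big)^{n-1}\Big\}\int_0^Re^{-\frac{c(r-\varrho)^2}{2\tau}}u(\varrho,t-\tau)\varrho^{n-1}\,d\varrho\,d\tau .
\]
By Minkowski's inequality and conservation of mass,
\[
[y]_{l,L}\le C+C\int_0^\infty\min\Big\{\Big(\frac{\sqrt\tau}L\Big)^{1/l},\Big(\frac L{\sqrt\tau}\Big)^{n-1}\Big\}\frac{d\tau}\tau\le C .
\]
Finally, $|Y|\le C+|y|$. \qed

\begin{lem}\label{lu}
Let $\alpha<2$ and $l\in[1,\infty)$. Then $[z]_{l,L}\le CL^{-\frac{2(n-1)}{2-\alpha}}$ for all $L\in(0,\frac R2]$ and $t\in[2,3]$.
\end{lem}
\proof We may assume $l\ge4$. Put $N=l+2-p>l$, $\sigma=L^{1-n}$ and $U=\sigma^{2/(2-\alpha)}$, and write $\langle g\rangle=L^{-n}\int_{L/4}^{2L}g\,r^{n-1}dr$. Let $0\le\zeta\le1$ be a cutoff supported in $(L/4,2L)$, with $\zeta=1$ on $[L/2,L]$ and $|\zeta_r|\le C/L$. We test the first equation in \eqref{0} by $\zeta^Nz^{l-1}$. Since $\psi(u)\le z^q$, Young's inequality yields
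\[
\frac d{dt}\langle\zeta^Nz^l\rangle+c\langle\zeta^Nz^{N-4}z_r^2\rangle
\le CL^{-2}\langle(\zeta z)^{N-2}\rangle+C\langle(\zeta z)^{N-2(2-\alpha)}v_r^2\rangle .
\]
We have $\int_{L/4}^{2L}z\,dr\le C\sigma$. Using this twice, together with the Cauchy-Schwarz inequality, we find
\[
\int(\zeta z)^Ndr\le C\sigma\Big(\int\big|(\zeta^{\frac N2}z^{\frac{N-1}2})_r\big|dr\Big)^2
\le C\sigma^2\int\big(\zeta^Nz^{N-4}z_r^2+L^{-2}(\zeta z)^{N-2}\big)dr .
\]
Moreover, $\sigma/L\le CU$ because $\alpha>\frac2n$. Young's inequality and Lemma~\ref{ly} now give, for $t\in[1,3]$,
\[
\sigma^2\frac d{dt}\langle\zeta^Nz^l\rangle+c\langle(\zeta z)^N\rangle
\le C(\sigma/L)^N+C\big\langle|\sigma v_r|^{\frac N{2-\alpha}}\big\rangle\le CU^N .
\]
Here $\langle(\zeta z)^N\rangle\ge c\langle\zeta^Nz^l\rangle^{N/l}$. An ODE comparison shows that $\langle\zeta^Nz^l\rangle^{1/l}\le C(U+\sigma^{2/(2-p)})\le CU$ for $t\ge2$. \qed

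\section{Finite-time blowup: estimates on average in time}\label{s3}
If $\alpha<2$, we write
\[
\kappa:=\frac{p-q}{2-\alpha},\qquad\mbox{so that}\qquad \frac{2(1-q)}{2-\alpha}=1+\kappa,\qquad\frac{2(1-p)}{2-\alpha}=1-\kappa .
\]
If $\alpha\ge2$, then $p>1>q$, and \eqref{hyp3} forces $n=2$. The purpose of this section is the following bound for the mass in small balls.

\begin{lem}\label{lgood}
There are $d_1\ge0$ and $C_0,\delta_*>0$ with the following property. For each $\rho\in(0,L_0]$, the inequality
\begin{equation}\label{good}
w(L,t)\le C_0\Big(L^{d_1}+L^{\frac{n-2+\delta_*}2}\D(t)^{\frac12}\Big)\qquad\mbox{for all }L\in(0,\rho]
\end{equation}
holds for all $t\in[2,3]$ outside a set of measure at most $C\rho^\delta$. The exponent $d_1$ satisfies
\begin{equation}\label{d1}
d_1>\frac{n-2}2\quad\mbox{if }p\ge1,\qquad\quad
d_1<n-\frac2\alpha\ \mbox{ and }\ (n-1-d_1)\kappa<1\quad\mbox{if }p<1 .
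\end{equation}
\end{lem}

A time $t\in[2,3]$ at which \eqref{good} holds will be called \emph{$\rho$-good}. If $(n-1)(p-q)<2-\alpha$, then $p<1$, and the lemma holds with $d_1=0$ by conservation of mass. In the rest of this section we therefore assume that
\begin{equation}\label{slow}
(n-1)(p-q)\ge2-\alpha .
\end{equation}
In particular, $p>q$.

Our first estimate exploits that $w_t$ enters both equations in \eqref{wY}. If we subtract a convex function of $w$ from the same function of $Y$, then the taxis term acquires a sign.

\begin{lem}\label{lY}
For each $\eps>0$ there is $C>0$ such that
\[
\int_2^3\int_0^L|Y_r|\,dr\,dt\le CL^{2-\eps}\qquad\mbox{for all }L\in(0,R/4].
\]
\end{lem}
\proof We first note that for all $l\in[1,\infty)$, $\eps'>0$, $L\le R/2$ and $t\in[2,3]$,
\begin{equation}\label{Phi}
[\Phi(u)]_{l,L}+\Big(\int_{L/2}^L\Phi(u)^l\,u\,r^{n-1}dr\Big)^{1/l}\le CL^{2-n-\eps'} .
\end{equation}
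For $p>1$ this is clear, since $\Phi$ is bounded. For $p\le1$ we use $\Phi(u)\le Cz^{1-p+\eps''}$ with small $\eps''>0$, Lemma~\ref{lu}, and the inequality $(n-1)(1-\kappa)\le n-2$, which is \eqref{slow}. In the second term H\"older's inequality allows us to increase $l$, and the additional factor $u$ then costs an arbitrarily small power of $L$.

Let $0<\eps<\frac1{n+2}$, and let $\Theta(\lambda):=(\lambda^2+r^4)^{(1+\eps)/2}$, which also depends on $s$. Then
\begin{equation}\label{Th}
c\le\frac{\Theta_{\lambda\lambda}}{(\lambda^2+r^4)^{\frac{\eps-1}2}}\le C,\qquad
|\Theta_{\lambda s}|\le C\frac{r^2}s\Theta_{\lambda\lambda}\le\frac Cs,\qquad |\Theta_s|\le C\frac{r^2}s .
\end{equation}
Let $\zeta$ be a smooth cutoff with $\zeta=1$ for $r\le R/4$ and $\zeta=0$ for $r\ge R/2$. All integrals below are taken over $r<R/2$ with respect to $ds$. Put
\[
E(t):=\int\zeta s^{\eps-1}\big(\Theta(Y)-\Theta(w)\big),\qquad g:=a\,\zeta s^{\eps-1}.
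\]
We have $g+s|g_s|\le Cs^\eps r^{n-2}$. For $r\le R/4$ the function $g$ is a multiple of $s^{1-2/n+\eps}$, so that $g_{ss}\le-cs^{\eps-1}r^{-2}$ there. We shall also use that
\begin{equation}\label{dy}
\int s^{\eps-1}|F|\le C\sum_{L=2^{-j}R,\ j\ge1}L^{n\eps}[F]_{1,L}
\end{equation}
for any radial $F$. In particular, $|E|\le C$ on $[2,3]$ by Lemma~\ref{ly}.

Convexity gives $(\Theta_\lambda(Y)-\Theta_\lambda(w))\psi(u)(w-Y)\le0$. Also $\int\zeta s^{\eps-1}\Theta_\lambda(Y)y\le C$. Hence \eqref{wY} implies
\[
E'\le\int g\,\Theta_\lambda(Y)Y_{ss}+\int g\big(\Theta_\lambda(Y)-\Theta_\lambda(w)\big)\Phi(u)_s+C=:T_1+T_2+C .
\]
We integrate by parts. No boundary terms arise at the origin, since $w$ and $Y$ are $O(s)$ there. We obtain
\begin{align*}
T_1&=-\int g\,\Theta_{\lambda\lambda}(Y)Y_s^2+\int g_{ss}\Theta(Y)-\int g\,\Theta_{\lambda s}(Y)Y_s+\int g_s\Theta_s(Y),\\
T_2&\le-\int g\,\Phi\,\Theta_{\lambda\lambda}(Y)Y_s+\int g\,\Phi\,\Theta_{\lambda\lambda}(w)u+C\int s^{\eps-1}r^{n-2}\Phi\,(1+|Y|).
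\end{align*}
The last term in each line is bounded, by \eqref{Phi}--\eqref{dy} and Lemma~\ref{ly}. So is the part of $\int g_{ss}\Theta(Y)$ coming from $r>R/4$. By Young's inequality and \eqref{Th}, the two terms which are linear in $Y_s$ are at most
\[
\frac12\int g\,\Theta_{\lambda\lambda}(Y)Y_s^2+C\int s^{\eps-1}(1+r^{n-2}\Phi)^2,
\]
and the second integral here is bounded too.

In the remaining term of $T_2$ we use $\Theta_{\lambda\lambda}(w)\le Cw^{\eps-1}$ and $u\,ds=dw$. On each dyadic annulus we apply H\"older's inequality with respect to $dw$, with an exponent $l>1/\eps$ for $\Phi$. By \eqref{Phi} with $\eps'<n\eps$, this term is at most $C\sum_LL^{n\eps+n-2}L^{2-n-\eps'}\le C$.

An integration in time therefore gives
\[
\int_2^3\int_{r<R/4}s^{\eps-1}\Big(a\,\Theta_{\lambda\lambda}(Y)Y_s^2+r^{-2}\Theta(Y)\Big)\,ds\,dt\le C .
\]
As $\Theta\,\Theta_{\lambda\lambda}\ge cr^{4\eps}$, the integrand is at least $c\,r^{(n+2)\eps-2}|Y_s|$. Since $\eps$ is arbitrarily small, the claim follows. \qed

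Next we take the mass $\xi=w$ as independent variable, as was done for a one-dimensional problem in \cite{CL}. Let $S(\cdot,t)$ be the inverse of $s\mapsto w$, and let $\tau:=S_\xi=1/u$. By \eqref{wY},
\begin{equation}\label{V}
S_t=-V,\quad\tau_t=-V_\xi,\qquad V:=az^{-p}z_\xi+z^{q-1}y=z^{q-1}\big(aH(u)_\xi+\xi-Y\big).
\end{equation}
In these variables the second part of the dissipation gives
\begin{equation}\label{DV}
\int\frac{V^2z^{1-q}}a\,d\xi\le C\D .
\end{equation}

We now fix some exponents. By \eqref{hyp3}, a number $b$ slightly below $\frac2{p-q}$ satisfies
\begin{equation}\label{b}
\frac2\alpha<b<\frac2{p-q}\qquad\mbox{and}\qquad d:=n-1-\frac{(2-\alpha)b}2<2 .
\end{equation}
The interval for $b$ is nonempty precisely because $q>0$. It follows that
\[
\delta_0:=n-d-(1-q)b=1-\frac{(p-q)b}2>0,\qquad \delta_1:=d+b-n=\frac{\alpha b}2-1>0 .
\]
If $\alpha<2$, then $0\le n-1-\frac1\kappa<d<n-\frac2\alpha$, and we fix $d_1\in(n-1-\frac1\kappa,d)$. If $\alpha\ge2$, then $n=2$ and $d\ge1$, and we put $d_1=\frac12$. In both cases $0<d_1<d$ and \eqref{d1} holds; note that $\kappa\ge1$ when $p\ge1$ and $\alpha<2$. Finally, as $p>q$, we can choose $\eps_0>0$ so small that $k:=\frac{1+\eps_0}{1-q}>1$ satisfies
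\begin{equation}\label{k}
k(1-p)<1,\qquad k(2-\alpha)<2,\qquad 2d\eps_0<\min\{\delta_0,\delta_1,2-d\}.
\end{equation}
For $L\le L_0$ and a constant $\eta\in(0,1)$ to be fixed, we set
\[
\xi_1:=\eta L^d,\qquad\hx:=\xi+\xi_1,\qquad f(\xi):=L^{-b}\big(\hx/\xi_1\big)^k .
\]
The next lemma shows that at distance $L$ from the origin the density rarely exceeds $2f$.

\begin{lem}\label{ldense}
There is $\eta\in(0,1)$ such that for all $L\le L_0$ the quantity
\[
\mu_L(t):=\int_{\{L<r<2L,\ z\ge2f\}}\frac{d\xi}{\hx}
\]
satisfies $\int_2^3\mu_L(t)\,dt\le CL^\delta$.
\end{lem}
\proof Let $\zeta=\zeta(s)\in[0,1]$ be a smooth cutoff supported in $L/2<r<4L$, with $\zeta=1$ for $L\le r\le2L$ and $|\zeta'|\le CL^{-n}$. All integrals are taken over $L/2<r<4L$ with respect to $d\xi$. Put $V_0:=L^{n-\delta_0}$ and $\Y(t):=\int_0^{4L}|Y_r|\,dr$. By \eqref{b} and \eqref{k},
\begin{equation}\label{fb}
\frac{af^{1-p}}{\hx}\le CV_0,\qquad cL^{d\eps_0}V_0\le\hx f^{q-1}\le CV_0,\qquad \frac{\hx}f+\int\frac1f\le CL^{n+\delta_1}.
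\end{equation}

Fix $l$ with $\max\{0,1-p\}<l<1-q$, and define
\[
X:=\frac zf=\frac{1+1/\tau}{f(\xi)},\qquad \pi(\tau,\xi):=(X^l-1)_+,\qquad \Lambda(\tau,\xi):=\int_\tau^\infty\pi(\tau',\xi)\,d\tau' .
\]
We may assume $f\ge2$. The functions $\pi$ and $\Lambda$ vanish for $X\le1$. For $X>1$ we have $\tau\le2/(fX)$, and hence $\tau\pi+\Lambda\le C/f$ because $l<1$. Therefore $J(t):=\int\zeta^2\Lambda$ satisfies $0\le J\le CL^{\delta_1}V_0$. By \eqref{V},
\begin{equation}\label{J}
J'=-\int\zeta^2V\pi_\xi-2\int\zeta\zeta'\,V(\tau\pi+\Lambda).
\end{equation}
Here and below the subscript $\xi$ denotes the total derivative along the solution. Inserting $z=fX$ into \eqref{V}, we get
\begin{equation}\label{V2}
V=af^{1-p}X^{-p}X_\xi+k\frac{af^{1-p}}{\hx}X^{1-p}+f^{q-1}(\xi-Y)X^{q-1}.
\end{equation}

For $X>1$ let $\Pi_1:=\int_1^Xl\lambda^{l-p}d\lambda$ and $\Pi_2:=\int_1^Xl\lambda^{l+q-2}d\lambda$, and let both vanish for $X\le1$. Our choice of $l$ ensures that
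\begin{equation}\label{Pi}
\Pi_2\le C\min\{1,\Pi_1\},\quad \Pi_1\le CX^2,\quad X^{2(1-p)}\le C(1+\Pi_1),\quad X^{1-p-l}\le1
\end{equation}
for $X>1$. We abbreviate
\[
I_0:=\int_{\{X>1\}}\zeta^2af^{1-p}X^{l-1-p}X_\xi^2,\qquad
I_1:=\int\zeta^2\frac{af^{1-p}}{\hx^2}\Pi_1,\qquad I_2:=\int\zeta^2f^{q-1}\Pi_2 .
\]
Since $X^{1-p}\pi_\xi=(\Pi_1)_\xi$ and $X^{q-1}\pi_\xi=(\Pi_2)_\xi$, an integration by parts shows that
\begin{align}\label{main}
\int\zeta^2V\pi_\xi={}&lI_0+k\big(1-k(1-p)\big)I_1+\int\zeta^2f^{q-1}\Big(\eps_0-(1+\eps_0)\frac{\xi_1}{\hx}\Big)\Pi_2\nonumber\\
&+\int\zeta^2(f^{q-1}Y)_\xi\Pi_2-k\int(\zeta^2a)_\xi\frac{f^{1-p}}{\hx}\Pi_1-\int(\zeta^2)_\xi f^{q-1}y\,\Pi_2 .
\end{align}

The factor $\eps_0-(1+\eps_0)\xi_1/\hx$ is at least $-1$. Where it is less than $\eps_0/2$, the ratio $\hx/\xi_1$ is bounded. There \eqref{b} gives $af^{1-p}\hx^{-2}\ge c\eta^{-2}f^{q-1}$, with $c$ independent of $\eta$. Since $\Pi_2\le C\Pi_1$, we can fix $\eta$ so small that the first line on the right of \eqref{main} is at least $c(I_0+I_1+I_2)$.

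Because $\Pi_2$ is bounded and $f$ is monotone, the first term in the second line has modulus at most $Cf(0)^{q-1}\Y=CV_0L^{-d}\Y$.

It remains to treat the last two terms in \eqref{main} and the last term in \eqref{J}. On $\{X>1\}$ we have $|(\zeta^2a)_\xi|+a|(\zeta^2)_\xi|\le C\zeta aL^{-n}/(fX)$. We use this, \eqref{V2}, \eqref{Pi} and the Cauchy-Schwarz inequality. The moduli of the three terms then add up to at most
\[
C(I_0+I_1)^{\frac12}\Big(L^{-2n}\int af^{-1-p}\Big)^{\frac12}
+CL^{-n}\int\frac1f\Big(\frac{af^{1-p}}{\hx}+f^{q-1}(\xi+\Y)\Big).
\]
By \eqref{fb}, $L^{-2n}\int af^{-1-p}\le CL^{2\delta_1}V_0$, and the second summand is at most $CL^{\delta_1}V_0(1+L^{-d}\Y)$. Young's inequality now yields
\[
J'+cI_2\le CV_0\big(L^{\delta_1}+L^{-d}\Y\big).
\]
Moreover, $I_2\ge cL^{d\eps_0}V_0\,\mu_L$ by \eqref{fb}. We integrate over $[2,3]$ and apply Lemma~\ref{lY} to find
\[
\int_2^3\mu_L\,dt\le CL^{-d\eps_0}\big(L^{\delta_1}+L^{2-d-\eps}\big).
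\]
For small $\eps$ the claim follows from \eqref{k}. \qed

Cells at densities below $2f$ are mobile, so they contribute substantially to $\D$. This gives the announced bound.

\medskip\noindent{\bf Proof of Lemma~\ref{lgood}.}\quad By Lemmas~\ref{lY} and~\ref{ldense}, Chebyshev's inequality and $d<2$, all $t\in[2,3]$ outside a set of measure $C\rho^\delta$ satisfy
\begin{equation}\label{g1}
\sup_{r\le2L}|Y|\le L^d\quad\mbox{and}\quad\mu_L(t)\le L^\delta\qquad\mbox{for all }L=2^{-j}\rho,\ j\ge1 .
\end{equation}
Fix such $t$ and $L$, and suppose first that $W:=w(2L)\ge L^{d_1}$. Put
\[
U:=2f(W),\qquad A:=\{\xi\in(w(L),W)\ |\ z<U\}.
\]
By \eqref{g1}, the complement of $A$ in $(w(L),W)$ has measure at most $2L^\delta W$. The definition of $f$ and \eqref{k} give
\begin{equation}\label{g2}
U^{1-q}\le CWL^{\delta-n}\qquad\mbox{and}\qquad L^{2n-2}H(U)\le CL^\delta W^2 .
\end{equation}
Indeed, for $\alpha<2$ the left side of the second inequality is at most $CW^2(L^d/W)^{2-k(2-\alpha)}$. For $\alpha\ge2$ it is at most $CL^2|\ln L|$, while $W^2\ge L$.

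We integrate the identity $\xi/a=Vz^{1-q}/a-H(u)_\xi+Y/a$ over $A$. The function $H(u)_\xi\mathbf 1_{\{z<U\}}$ is the derivative of $\min\{H(u),H(U-1)\}$, so its integral has modulus at most $H(U)$. Using \eqref{DV} and \eqref{g1}, we obtain
\[
\int_A\xi\,d\xi\le C\Big(L^{n-1}\big(WU^{1-q}\D\big)^{\frac12}+L^{2n-2}H(U)+WL^d\Big).
\]
The left side is at least $\frac12(W^2-w(L)^2)-2L^\delta W^2$. By \eqref{g2} and Young's inequality,
\[
(1-CL^\delta)\,w(2L)^2\le w(L)^2+CL^{n-2+\delta}\D+L^{2d_1}.
\]
This inequality also holds trivially if $W<L^{d_1}$. We iterate it over the dyadic radii below a given one. The product of the factors $1-CL^\delta$ is at least $\frac12$ if $L_0$ is small, and $w(0)=0$. This proves \eqref{good} for the radii $2^{-j}\rho$, $j\ge0$, and then for all radii by monotonicity of $w$. \qed

\section{Finite-time blowup: the Liapunov functional at good times}\label{s4}
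In this section we prove the following inequality.

\begin{theo}\label{tFD}
Let $\theta:=\frac{n+1}{n+2}$ and $\rho\in(0,L_0]$. At each $\rho$-good time,
\begin{equation}\label{FD}
-\F(u,v)+c\io|\nabla v|^2+c\io G(u)\le C\big(\rho^\delta\D+\D^\theta+\rho^{1-n}\big).
\end{equation}
\end{theo}

We fix a $\rho$-good time and write $\Q:=1+\D+\io|\nabla v|^2+\io G(u)$; note that $G\ge0$. The Gagliardo-Nirenberg inequality gives $\|v\|_{L^2(\Omega)}\le C\Q^{n/(2n+4)}$. Since $w$ is monotone, $w(L)\le L^{-1}\int_L^{2L}(y+Y)\,dr$. Hence, for $L\le L_0$,
\begin{equation}\label{wQ}
\sup_{r\le2L}|Y|\le CL^{\frac n2}\Q^{\frac12},\qquad
w(L)\le CL^{\frac{n-2}2}\|\nabla v\|_{L^2(B_{2L})}+CL^{\frac n2}\Q^{\frac12}.
\end{equation}
If $\alpha\ge1$, then $H(u)\le u$. If $\alpha<1$, then $H(u)/G(u)\to1-\alpha<\frac{n-2}n$ as $u\to\infty$. Thus $\io H(u)\le C\Q$ in all cases, and for $n\ge3$ there is $\gamma\in(0,1)$ with
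\begin{equation}\label{HG}
\frac n{n-2}\io H(u)\le\gamma\io G(u)+C .
\end{equation}
For $n=2$ we put $\gamma=\frac12$.

Let $\zeta$ be smooth and nonincreasing, with $\zeta=1$ on $[0,\frac12]$ and $\zeta=0$ on $[1,\infty)$. Put $\chi_L(r):=\zeta(r/L)-\zeta(2r/L)$. We estimate the error term of the Pohozaev identity on each annulus separately.

\begin{lem}\label{lP}
Let $p<1$. For all $L\in(0,\rho]$ and $\eps\in[0,1]$,
\[
L^\eps\Big|\int_0^R\chi_L\,r^{n-\eps}\big(H(u)_r-uv_r\big)\,dr\Big|\le CL^\delta\Q .
\]
\end{lem}
\proof Here $\alpha<2$ and $|\kappa|<1$. Let $A:=(L/4,L)$, and define
\[
\sigma':=L^{1-n}\Big(w(L)+\sup_{r\le L}|Y|\Big),\qquad\sigma:=L^{1-\frac2\alpha}+\sigma'\ge1,
\]
\[
E:=\int_Ar^n|H(u)_r-uv_r|\,dr,\qquad I:=\int_Az^{2-q}r^{n-1}dr,\qquad J:=\int_Az^{2-\alpha}r^{n-1}dr .
\]
Then $\int_Az\,dr+\sup_A|v_r|\le C\sigma$ and $\sigma/L\le\sigma^{2/(2-\alpha)}$. Moreover, $J\le C\Q$, and $\sigma'^2L^n\le C\Q$ by \eqref{wQ}. The quantity to be estimated is at most $CE$. After an integration by parts, it is also at most $C(J+\sigma^2L^n)$.

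Put $P:=\sigma^2+L^{-n}E$. We have $\min_Az\le C\sigma/L$, and the oscillation of $H(u)$ on $A$ is at most $CP$. Hence $z^{2-\alpha}\le CP$ on $A$. Since $H(u)_r-uv_r=u(G'(u)-v)_r$ and $u^2/\psi(u)\le z^{2-q}$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{E}
E^2\le CL^2I\,\D,\qquad I\le CL^{n-1}\sigma P^{\frac{1+\kappa}2}.
\end{equation}
By \eqref{good}, \eqref{d1} and \eqref{wQ}, $\sigma\le C(L^{d_1+1-n}+L^{(\delta-n)/2}\Q^{1/2})$. So one of the following two cases occurs.

\emph{Case 1: $\sigma\le CL^{d_1+1-n}$.} Then $L\sigma^\kappa\le CL^\delta$, by \eqref{d1} if $\kappa\ge0$ and by $\sigma\ge1$ if $\kappa<0$. We show that $E\le CL^\delta\Q$.

If $E\ge\sigma^2L^n$, then $P^{(1+\kappa)/2}\le2\sigma^{\kappa-1}L^{-n}E$. So \eqref{E} yields $E\le CL\sigma^\kappa\D$, as required.

Now let $E<\sigma^2L^n$, so that $P\le2\sigma^2$. If $\sigma\le2\sigma'$, then $L^2I\le CL\sigma^\kappa\cdot\sigma^2L^n\le CL^\delta\Q$. Otherwise $\sigma\le2L^{1-2/\alpha}$, and therefore $z\le CL^{-2/\alpha}$ on $A$. Since $p_+<\alpha$, this gives $L^2I\le CL^{2-2p_+/\alpha}J\le CL^\delta\Q$. In both situations \eqref{E} completes the estimate.

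\emph{Case 2: $\sigma^2L^n\le CL^\delta\Q$.} It suffices to show that $J\le C(\sigma^2L^n+L^\delta\D)$. If $E\le\sigma^2L^n$, this follows from $J\le CL^nP$. If $\alpha\ge1$, Jensen's inequality gives $J\le CL^n(\sigma/L)^{2-\alpha}\le C\sigma^2L^n$.

Finally, let $\alpha<1$ and $E>\sigma^2L^n$. Then $L^nP\le2E$, and \eqref{E} implies $L^{n-1}\le C\sigma P^{\frac{1-q}{2-\alpha}-2}\D$. Consequently
\[
J\le CL^{n-1}\sigma P^{\frac{1-\alpha}{2-\alpha}}\le C\sigma^2P^{-1-\frac q{2-\alpha}}\D\le C\sigma^{-\frac{2q}{2-\alpha}}\D\le CL^{\frac{2q}\alpha}\D .
\]
\qed

\begin{lem}\label{lgrad}
We have
\begin{equation}\label{gr}
\frac12\int_{B_{\rho/2}}|\nabla v|^2\le\gamma\io G(u)+C\rho^\delta\Q+C .
\end{equation}
If $n=2$ or $p\ge1$, then even
\begin{equation}\label{gr2}
\int_{B_{\rho/2}}|x|^{-\delta}|\nabla v|^2\le C\Q .
\end{equation}
\end{lem}
\proof Clearly \eqref{gr2} implies \eqref{gr}. If $p\ge1$, then \eqref{good}, \eqref{d1} and \eqref{wQ} give $|y|\le Cr^{\frac{n-2}2+\delta}\Q^{1/2}$ for $r\le\rho$, and \eqref{gr2} follows.

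Let $p<1$, and let $\eps\ge0$ be small. Summing Lemma~\ref{lP} over $L=2^{-j}\rho$, $j\ge0$, we get
\[
\int_0^R\zeta(r/\rho)\,r^{n-\eps}\big(H(u)_r-uv_r\big)\,dr\le C\rho^{\delta-\eps}\Q .
\]
Since $r^{n-1}u=y_r+Y_r$, we have
\[
-r^{n-\eps}uv_r=\tfrac12r^{2-n-\eps}(y^2)_r-r^{n-\eps}v_r(v+v_t).
\]
We integrate by parts and drop the terms containing $\zeta'$, which have a favourable sign. This leads to
\[
\frac{n-2+\eps}2\int_{B_{\rho/2}}|x|^{-\eps}|\nabla v|^2\le n\int_{B_\rho}|x|^{-\eps}H(u)+C\rho^{\delta-\eps}\Q .
\]
For $n\ge3$ we take $\eps=0$ and obtain \eqref{gr} from \eqref{HG}. For $n=2$ we have $H(u)\le Cz^{2-\alpha}$ with $2-\alpha<1$. For small $\eps>0$ the integral on the right is then bounded, by H\"older's inequality and conservation of mass. This proves \eqref{gr2}. \qed

\noindent{\bf Proof of Theorem~\ref{tFD}.}\quad Testing the second equation in \eqref{0} by $v$, we see that
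\[
-\F=\frac12\io|\nabla v|^2-\io G(u)+\frac12\io v^2+\io vv_t\le\frac12\io|\nabla v|^2-\io G(u)+C\Q^\theta .
\]
Lemma~\ref{ly} gives $\int_{\Omega\setminus B_{\rho/2}}|\nabla v|^2\le C\rho^{1-n}\int_0^Ry^2\,dr\le C\rho^{1-n}$. Choose $c_1>0$ with $(1+2c_1)\gamma\le1-c_1$. By \eqref{gr},
\[
-\F+c_1\io|\nabla v|^2+c_1\io G(u)\le C\big(\rho^\delta\Q+\Q^\theta+\rho^{1-n}\big).
\]
If $L_0$ is small, then the contributions of $\io|\nabla v|^2$ and $\io G(u)$ to the right side can be absorbed, since $\theta<1$. \qed

\section{Finite-time blowup: proof of the main result}\label{s5}
Since \eqref{FD} holds only at good times, it does not give a differential inequality for $\F$. Instead we select an energy level at which the solution stays long enough to meet a good time.

\medskip\noindent{\bf Proof of Theorem~\ref{t1}.}\quad Let $t_1:=\ln(1+\io v_0)$, and suppose that $\tm>t_1+3$. By Lemma~\ref{lloc}, the solution is normalized after a shift of time by $t_1$. Assume that $\F(u_0,v_0)\le-2^{i_0}$ with an integer $i_0\ge2$. Since $\F$ is nonincreasing and finite on $[2,3]$, the intervals
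\[
I_i:=\{t\in[2,3]\ |\ 2^i\le-\F<2^{i+1}\},\qquad i\ge i_0,
\]
cover $[2,3]$. As $\sum_{i\ge2}i^{-2}<1$, there is $i\ge i_0$ with $|I_i|\ge i^{-2}$. We have $\int_{I_i}\D\,dt\le2^i$. Hence $\D\le2^{i+1}i^2$ on a subset of $I_i$ of measure at least $\frac12i^{-2}$.

Let $\rho:=2^{-i/n}$. If $i_0$ is large, then $\rho\le L_0$, and the exceptional set in Lemma~\ref{lgood} has measure less than $\frac12i^{-2}$. So there is a $\rho$-good time in $I_i$ with $\D\le2^{i+1}i^2$. At this time \eqref{FD} gives
\[
2^i\le Ci^2\Big(2^{(1-\frac\delta n)i}+2^{\theta i}+2^{(1-\frac1n)i}\Big).
\]
This is false for all $i\ge i_0$ if $i_0=i_0(n,R,p,q,m)$ is large enough. The theorem therefore holds with $K(m):=2^{i_0}$. \qed

\section{Global-in-time solutions}\label{s6}
In this last section the constants may depend on the solution. The interpolation in part (ii) is in the spirit of the argument of Cazenave and Lions \cite{CaL} for semilinear heat equations.

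\medskip\noindent{\bf Proof of Theorem~\ref{t2}.}\quad Applying Theorem~\ref{t1} at each time, we see that $\F>-K(m)$ along the solution. Thus $\int_0^\infty\D\,dt<\infty$. Fix $\rho\le L_0$ such that the exceptional set in Lemma~\ref{lgood} has measure at most $\frac12$. For each large integer $j$, the solution shifted by $j-2$ is normalized. Hence there is a $\rho$-good time $t_j\in[j,j+1]$ with $\D(t_j)\le1$. From \eqref{FD} and $\F\le\F(u_0,v_0)$ we infer that
\begin{equation}\label{Qj}
\Q(t_j)\le C\qquad\mbox{for all large }j .
\end{equation}

(i) By \eqref{wQ} and \eqref{Qj}, together with \eqref{gr2} if $n=2$, we have $w(L,t_j)\le CL^\delta$ for all small $L$. Let $\chi$ be a smooth cutoff with $\chi=1$ on $B_{L/2}$ and support in $B_L$. Since $\psi(u)\le u$,
\[
\Big|\frac d{dt}\io\chi u\Big|\le\|\nabla\chi\|_{L^\infty(\Omega)}\,m^{\frac12}\D^{\frac12}.
\]
So the oscillation of $\io\chi u$ over $[j,j+1]$ tends to zero as $j\to\infty$, and (i) follows.

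(ii) Now $n\ge3$ and $\alpha<1$, and $\beta:=\frac{2-\alpha}{1-\alpha}$ lies in $(2,\frac{2n}{n-2})$. Young's inequality gives $uv\le\frac12G(u)+C(1+v^\beta)$. Since $\F$ is bounded from above,
\begin{equation}\label{co}
\|v\|_{W^{1,2}(\Omega)}^2+\io G(u)\le C\big(1+\|v\|_{L^\beta(\Omega)}^\beta\big)\qquad\mbox{for all }t>0 .
\end{equation}
Let $t\in[t_j,t_j+2]$ be such that $\|v(t)-v(t_j)\|_{L^\beta(\Omega)}\le1$. By \eqref{Qj} and \eqref{co}, $v(t)$ is then bounded in $W^{1,2}(\Omega)$, uniformly in $j$. Interpolation yields, with some $\vartheta\in(0,1)$,
\[
\|v(t)-v(t_j)\|_{L^\beta(\Omega)}\le C\|v(t)-v(t_j)\|_{L^2(\Omega)}^\vartheta\le C\Big(\int_j^\infty\D\,dt\Big)^{\frac\vartheta2}.
\]
The right side is at most $\frac12$ for large $j$. By continuity, this bound holds on all of $[t_j,t_j+2]$. Hence \eqref{co} shows that $\io z^{2-\alpha}\le C$ for all $t>0$.

Let $l$ be large. We test the first equation in \eqref{0} by $z^{l-1}$, integrate by parts once more in the taxis term, and apply Young's inequality. This gives
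\[
\frac d{dt}\io z^l+c\io\big|\nabla z^{\frac{l-p}2}\big|^2\le C\io z^{l+q}+\io|\Delta v|^{l+q}.
\]
By the Gagliardo-Nirenberg inequality and the bound for $\io z^{2-\alpha}$,
\[
\io z^{l-p+\frac2n(2-\alpha)}\le C\io\big|\nabla z^{\frac{l-p}2}\big|^2+C .
\]
The exponent on the left exceeds $l+q$ because $\alpha<\frac4{n+2}$. For every $N>0$ we thus have
\[
\frac d{dt}\io z^l+\io z^l+N\io z^{l+q}\le\io|\Delta v|^{l+q}+C(N).
\]
Maximal Sobolev regularity \cite{HP}, applied to $e^{t/(l+q)}v$, gives
\[
\int_1^Te^t\io|\Delta v|^{l+q}\,dt\le C+C\int_1^Te^t\io u^{l+q}\,dt\qquad\mbox{for all }T>1 .
\]
Choosing $N$ large, we conclude that $u$ is bounded in $L^l(\Omega)$ for every finite $l$. Heat semigroup estimates then bound $\nabla v$ in $L^\infty(\Omega)$, so that $\psi(u)\nabla v$ is bounded in every $L^l(\Omega)$ as well. For a diffusivity with an algebraic lower bound, these estimates imply that $u$ is bounded, by the Moser iteration in \cite[Lemma A.1]{TW}. \qed

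\end{document}
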